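# A short proof of the minimax inventory policy for martingale demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin and Goldberg solved in closed form the multi-stage newsvendor problem in which demand may be any martingale with a given mean and bounded support. Their proof rests on a detailed analysis of the convex and concave pieces of a piecewise quadratic cost-to-go function. We give a short, self-contained proof of their main theorem, covering the optimal order and the worst-case demand at every state, as well as the optimal value. We re-index inventory levels so that the value function becomes a minimum of affine functions of the mean. Whenever stock is left over, we bound the future cost by that of restocking to the previous level. This gives one two-sided inequality, from which both the worst-case distribution and the optimal policy can be read off.

## 1. Introduction and literature review

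### 1.1. Introduction

An inventory manager seldom knows the distribution of future demand. Since Scarf [8], a standard response has been to minimize the largest expected cost over a family of distributions. For several periods, Shapiro [9] solved the case of independent demands with known mean and support. Klabjan, Simchi-Levi and Song [5] studied dynamic models in which the family depends on the demand observed so far.

Xin and Goldberg [10] took the family to be all martingales with values in $[0,U]$ and mean $\mu$. They found an explicit optimal policy, whose base-stock level depends on the latest demand and the remaining horizon. They also found an explicit worst-case martingale, under which the product may become obsolete at a random time.

Their proof is long. It computes the cost-to-go exactly as a function of the current demand, including the region in which leftover stock exceeds the next base-stock level, where this function is piecewise quadratic. It then establishes continuity, convexity and concavity on various intervals, and compares the function with candidate supporting lines breakpoint by breakpoint. Yet the worst-case demand is always either zero or large enough to clear the stock. This suggests the following question.

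**Question 1.** *Can the model be solved without analyzing the shape of the cost-to-go at the demands which the adversary never uses?*

### 1.2. Additional literature review

Two standard tools appear both in [10] and below. The first is to certify a solution of a moment problem by an affine majorant which touches the objective on the support of that solution (cf. Kemperman [4]). Its multi-period form underlies Burkholder's method and the pathwise approach to martingale inequalities (cf. Acciaio et al. [1], Beiglböck and Nutz [2]). The second is robust dynamic programming (cf. Iyengar [3], Nilim and El Ghaoui [7]). We prove what we need of each.

Recently, Leng, Long, Ran and Xie [6] used demand envelopes and recursively defined thresholds to study a related martingale model with automatic recovery of stock. Their standing assumption requires a positive ordering cost, and so excludes the model considered here. We know of no earlier proof of the theorem below other than that of [10]. Our comparisons and statement numbers refer to the arXiv version of that paper.

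### 1.3. Our contributions

We answer Question 1 affirmatively. The theorem, the constants, the value function and the majorizing lines are all due to Xin and Goldberg. Our contribution is the argument that these lines are majorants.

Write the inventory level as $B^t(s)$, where $t$ periods remain and $B^t(\cdot)$ linearly interpolates the base-stock levels of [10]. If demand clears the stock, the required bound is immediate from the induction hypothesis. Otherwise the manager may restock to the same level. This lowers the index $s$ by at most one, which is exactly the loss the bound can absorb.

This observation, supported by one elementary lemma about the constants, replaces the analysis in Lemmas 3–11 of [10]. No quadratic pieces or crossing points arise, and the one-period problem needs no outside result.

### 1.4. Outline of paper

Section 2 states the model and the theorem. Section 3 contains the induction which proves it, and Section 4 concludes. The Technical Appendix (Section 5) contains two short routine proofs, of the validity of the dynamic program and of the lemma about the constants.

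## 2. Main results

### 2.1. Martingale-demand model

Fix a horizon $T\ge 1$, a demand bound $U>0$, a backorder cost $b>0$, and $x_0,\mu\in[0,U]$. Following [10], all numbers are rational, intervals are intervals of rationals, and distributions are carried by rationals. The letters $i,j,k,n,t$ denote integers. We write $u\vee v=\max(u,v)$ and $u_+=u\vee 0$.

In period $n$, a policy $\pi$ chooses a level $x_n\in[0,U]$ as a function of $D_1,\dots,D_{n-1}$. It must satisfy $x_n\ge y_n$, where $y_1=x_0$ and $y_{n+1}=x_n-D_n$. Its total cost is
$$J^\pi=\sum_{n=1}^T C(x_n,D_n),\qquad C(x,d)=b(d-x)_++(x-d)_+ .$$
Allowing levels outside $[0,U]$ would change nothing. Projection onto $[0,U]$ is monotone and 1-Lipschitz, so it preserves the constraints, and it increases no cost.

Let $\mathfrak M(m)$ be the set of distributions on $[0,U]$ with mean $m$, and put $D_0=\mu$. Let $\mathbf{MAR}$ be the set of laws of $(D_1,\dots,D_T)$ under which each $D_n$ has conditional law in $\mathfrak M(D_{n-1})$ given the past. The problem is
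$$\inf_\pi\ \sup_{Q\in\mathbf{MAR}}\ \mathbb E_Q[J^\pi].\tag{1}$$

The associated dynamic program is indexed by the number $t$ of remaining periods. Set $V^0=0$, and for $t\ge1$, $x,d,m\in[0,U]$ and $y\le U$, define
$$
\begin{aligned}
f^t(x,d)&=C(x,d)+V^{t-1}(x-d,d),\\
g^t(x,m)&=\sup_{Q\in\mathfrak M(m)}\mathbb E_Q[f^t(x,D)],\\
V^t(y,m)&=\inf_{x\in[y_+,U]}g^t(x,m).
\end{aligned}
$$
By definition, $V^t(y,m)$ is non-decreasing in $y$. The following standard verification result is proved in Section 5.1.

**Lemma 1.** *Suppose that, for all $t\le T$ and all states, $\phi^t(y,m)$ attains the infimum defining $V^t(y,m)$ and $q^t_{x,m}$ attains the supremum defining $g^t(x,m)$. Let $\pi^*$ be the policy $x_n=\phi^{T-n+1}(y_n,D_{n-1})$. For any policy $\pi$, with levels $x_n$, let $Q^\pi\in\mathbf{MAR}$ give $D_n$ the conditional law $q^{T-n+1}_{x_n,D_{n-1}}$. Then for all $\pi$ and all $Q\in\mathbf{MAR}$,*
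$$\mathbb E_Q[J^{\pi^*}]\ \le\ \mathbb E_{Q^{\pi^*}}[J^{\pi^*}]\ =\ V^T(x_0,\mu)\ \le\ \mathbb E_{Q^\pi}[J^\pi].$$

### 2.2. Main results

For $t\ge1$, define
$$A^t_j=U\prod_{i=j+1}^{t-1}\frac{i}{b+i}\quad(-1\le j\le t-1),\qquad A^t_t=\frac{b+t}{t}\,U,\qquad B^t_j=\frac{j}{b+t}\,A^t_j\quad(0\le j\le t),$$
where empty products equal one. Then
$$0=A^t_{-1}<A^t_0<\dots<A^t_{t-1}=U,\qquad 0=B^t_0<\dots<B^t_t=U.$$
For $t\ge0$ and $m\in[0,U]$, let $\Gamma^t_m$ be the least $j\in\{0,\dots,t\}$ with $m\le A^{t+1}_j$. For $t\ge 1$, the base-stock level is
$$\chi^t(m)=B^t_{\Gamma^t_m}.$$

For $t\ge1$ and $x,m\in[0,U]$, put $j=\Gamma^{t-1}_m$, and let $k$ be the largest index in $\{0,\dots,t-1\}$ with $B^t_k\le x$. Let $\mathfrak q^t_{x,m}$ be the unique distribution with mean $m$ which is carried by
$$\{A^t_{j-1},A^t_j\}\ \text{ if } x<B^t_j,\qquad\qquad \{0,A^t_k\}\ \text{ if } x\ge B^t_j.\tag{2}$$
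It exists because $A^t_{j-1}\le m\le A^t_j$, and $k\ge j$ in the second case. This is the distribution of [10]. The cases $m=0$ and $x=U$, listed separately there, fall under the second case of (2).

**Theorem 1** (Xin and Goldberg [10, Theorem 3]). *Let $t\ge1$, $x,m\in[0,U]$ and $y\le U$.*

1. *The infimum defining $V^t(y,m)$ is attained at $y\vee\chi^t(m)$.*
2. *The supremum defining $g^t(x,m)$ is attained by $\mathfrak q^t_{x,m}$.*
3. *The policy*
$$x_1^*=x_0\vee\chi^T(\mu),\qquad x^*_{n+1}=(x_n^*-D_n)\vee\chi^{T-n}(D_n)\quad(1\le n<T)$$
*is optimal for Problem (1). A worst-case martingale against it is obtained by giving each $D_n$ the conditional law $\mathfrak q^{T-n+1}_{x_n^*,D_{n-1}}$.*
4. *If $x_0\le\chi^T(\mu)$, then, with $\Gamma=\Gamma^T_\mu$, the value of Problem (1) is*
$$\mathrm{Opt}^T(\mu)=\Big(T-\frac{b+T}{A^T_\Gamma}\,\mu\Big)B^T_\Gamma+(T-\Gamma)b\mu=TB^T_\Gamma+\big(Tb-(b+1)\Gamma\big)\mu .$$

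The proof also gives the value in a form which does not involve $\Gamma$.

**Corollary 1.** $\displaystyle \mathrm{Opt}^T(\mu)=Tb\mu-(b+1)\sum_{k=0}^{T-1}\big(\mu-A^{T+1}_k\big)_+ .$

## 3. Proof of Theorem 1 and Corollary 1

Extend $k\mapsto B^t_k$ by linear interpolation to an increasing bijection $B^t(\cdot):[0,t]\to[0,U]$. For $t\ge0$, $s\in[0,t+1]$ and $d\in[0,U]$, define
$$L^t(s,d)=(b+t+1)\,B^{t+1}(s)+\big(tb-(b+1)s\big)\,d .\tag{3}$$
This function is affine in $d$. The next lemma, proved in Section 5.2, contains all the algebra we need about the constants.

**Lemma 2.**

**(a)** *For $0\le k\le t$, the slope of $L^t(\cdot,d)$ on $[k,k+1]$ is $(b+1)(A^{t+1}_k-d)$. Hence $L^t(\cdot,d)$ decreases up to $\Gamma^t_d$ and is non-decreasing afterwards. If $d=A^{t+1}_k$, every point of $[k,k+1]$ is a minimizer.*

**(b)** *For $t\ge1$ and $s\in[0,t]$, we have $\Gamma^{t-1}_d\le\Gamma^t_d$ and*
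$$L^t(s,d)=tB^t(s)+\big(tb-(b+1)s\big)d=b\big(d-B^t(s)\big)+L^{t-1}(s,d).$$

**(c)** *For $t\ge2$, if $B^{t-1}(s')=B^t(s)$, then $s'\ge s-1$.*

Theorem 1 will follow from an explicit solution of the dynamic program.

**Theorem 2.** *Let $t\ge1$, $s\in[0,t]$, $x=B^t(s)$ and $m\in[0,U]$. Then*
$$g^t(x,m)=b(m-x)+L^{t-1}\big(s\vee\Gamma^{t-1}_m,\,m\big),\tag{4}$$
*and the supremum is attained by $\mathfrak q^t_{x,m}$. If $y_+=x$, then*
$$V^t(y,m)=L^t\big(s\vee\Gamma^t_m,\,m\big)=\min_{r\in[s,t]}L^t(r,m),\tag{5}$$
*and the infimum is attained at $B^t(s\vee\Gamma^t_m)=y\vee\chi^t(m)$.*

*Proof.* Fix $t\ge1$, and if $t\ge2$ assume the theorem for $t-1$. Put
$$h(x,d)=f^t(x,d)-b(d-x)=(b+1)(x-d)_++V^{t-1}(x-d,d),$$
$$W(d)=\min_{r\in[0,t]}L^{t-1}(r,d)=L^{t-1}\big(\Gamma^{t-1}_d,d\big).$$
The function $h$ is non-decreasing in $x$, and
$$h(x,d)=W(d)\ \text{ if } x\le d,\qquad\qquad h(x,0)=(b+t)x.\tag{6}$$
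Indeed, for $t\ge2$, (5) and Lemma 2(b) give $V^{t-1}(y,d)=W(d)$ for $y\le0$, and $V^{t-1}(x,0)=(t-1)x$. For $t=1$, all of these quantities vanish.

*Step 1: a two-sided bound.* We claim that for all $r\in[0,t]$ and $d\in[0,U]$,
$$W(d)\ \le\ h(x,d)\ \le\ L^{t-1}(r,d)\qquad\text{whenever } 0\le x\le B^t(r).\tag{7}$$
The lower bound holds because $h(x,d)\ge h(0,d)=W(d)$. For the upper bound, monotonicity lets us assume $x=B^t(r)$. If $d\ge x$, then $h(x,d)=W(d)\le L^{t-1}(r,d)$.

If $d<x$, we restock to the level $x$. For $t\ge2$, write $x=B^{t-1}(r')$, so that $r'\ge r-1$ by Lemma 2(c). By (5), $V^{t-1}(x-d,d)\le V^{t-1}(x,d)\le L^{t-1}(r',d)$. Lemma 2(b) therefore gives
$$V^{t-1}(x-d,d)\le(t-1)x+\big((t-1)b-(b+1)(r-1)\big)d .$$
This also holds for $t=1$, since then $V^0=0$ and $r\le1$. Adding $(b+1)(x-d)$ to both sides yields
$$h(x,d)\le(b+t)x+\big((t-1)b-(b+1)r\big)d=L^{t-1}(r,d),$$
which proves (7).

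*Step 2: the worst-case demand.* Let $x=B^t(s)$, let $j$ and $k$ be as in (2), and take $r=s\vee j$. Since $L^{t-1}(r,\cdot)$ is affine, (7) gives
$$\mathbb E_Q[h(x,D)]\le L^{t-1}(r,m)\qquad\text{for all } Q\in\mathfrak M(m).$$
Equality holds if $Q$ is carried by *contact points*, meaning points $d$ with $h(x,d)=L^{t-1}(r,d)$.

If $0\le i\le t-1$ and $r\in[i,i+1]$, then $A^t_i$ is a contact point, because the two bounds in (7) coincide there by Lemma 2(a). We apply this to the two cases of (2).

- If $s<j$, then $r=j\in\{1,\dots,t-1\}$, so $A^t_{j-1}$ and $A^t_j$ are contact points.
- If $s\ge j$, then $r=s\in[k,k+1]$, so $A^t_k$ is a contact point. So is $0$, since $h(x,0)=(b+t)x=L^{t-1}(s,0)$ by (6).

Thus $\mathfrak q^t_{x,m}$ attains equality. Adding back $\mathbb E_Q[b(D-x)]=b(m-x)$, which does not depend on $Q$, proves (4) and the optimality of $\mathfrak q^t_{x,m}$.

*Step 3: the optimal order.* Regard (4) as a function of $s$. On $[0,j]$ it is a constant minus $bB^t(s)$, and so decreases. On $[j,t]$ it equals $L^t(s,m)$ by Lemma 2(b), which also gives $j\le\Gamma^t_m$. By Lemma 2(a), it therefore decreases on $[0,\Gamma^t_m]$ and is non-decreasing on $[\Gamma^t_m,t]$. Its minimum over any interval $[s,t]$ is thus attained at $s\vee\Gamma^t_m$, and equals the minimum of $L^t(\cdot,m)$ over that interval. This proves (5) and completes the induction. $\square$

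*Proof of Theorem 1 and Corollary 1.* Parts 1 and 2 are contained in Theorem 2. Lemma 1 then gives part 3, and shows that the value of Problem (1) is $V^T(x_0,\mu)$. If $x_0\le\chi^T(\mu)$, this value is $L^T(\Gamma^T_\mu,\mu)$ by (5), and part 4 follows from Lemma 2(b). For the corollary, start from $L^T(0,\mu)=Tb\mu$ and add the negative slopes listed in Lemma 2(a). $\square$

## 4. Conclusion

We have derived the solution of the martingale-demand model from the two-sided bound (7). Demands strictly between zero and the inventory level, which cause most of the difficulty in [10], are handled by one feasible decision which need not be optimal.

Rationality served only to avoid questions of measurability. Over the reals, the same induction shows that $f^t$, $g^t$ and $V^t$ are given by the explicit Borel formulas above, and $\chi^t$ and $\mathfrak q^t$ are Borel as well. The proof therefore applies unchanged to real parameters, Borel policies and arbitrary martingale laws on $[0,U]^T$.

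The argument does use stationary costs, and the fact that the lower end of the support is zero. Examples in [10] show that the worst case can change form without these assumptions. It would be interesting to know whether a similar re-indexing of inventory levels solves those variants.

## 5. Technical Appendix

### 5.1. Proof of Lemma 1

Write $t=T-n+1$. Since $C(x_n,D_n)=f^t(x_n,D_n)-V^{t-1}(y_{n+1},D_n)$ and $V^0=0$, every policy satisfies
$$J^\pi-V^T(x_0,\mu)=\sum_{n=1}^T\big[f^t(x_n,D_n)-g^t(x_n,D_{n-1})\big]+\sum_{n=1}^T\big[g^t(x_n,D_{n-1})-V^t(y_n,D_{n-1})\big].$$
All terms are bounded. Given the past, each term of the first sum has conditional mean at most zero under every $Q\in\mathbf{MAR}$, and exactly zero under $Q^\pi$. Each term of the second sum is non-negative, and vanishes when $\pi=\pi^*$. Taking expectations proves the lemma. $\square$

### 5.2. Proof of Lemma 2

(a) By definition, $(b+t+1)B^{t+1}_k=kA^{t+1}_k$ for $0\le k\le t+1$, and $(k+1)A^{t+1}_{k+1}=(b+k+1)A^{t+1}_k$ for $0\le k\le t$. The slope of (3) on $[k,k+1]$ is therefore
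$$(k+1)A^{t+1}_{k+1}-kA^{t+1}_k-(b+1)d=(b+1)\big(A^{t+1}_k-d\big).$$
These slopes increase with $k$ and are negative exactly when $k<\Gamma^t_d$. The remaining assertions follow.

(b) For $0\le k\le t$ we have $A^{t+1}_k=\frac{t}{b+t}A^t_k\le A^t_k$, so $\Gamma^{t-1}_d\le\Gamma^t_d$. Multiplying the equality by $k$ gives $(b+t+1)B^{t+1}_k=tB^t_k$. Interpolating and substituting in (3) gives the first formula for $L^t$. The second follows by comparing it with (3) for $t-1$.

(c) For $0\le k\le t$, the definitions give
$$B^t_k=U\prod_{i=k}^{t-1}\frac{i}{b+i+1}.$$
The factors increase with $i$, so lowering each $i$ by one shows that $B^{t-1}_{k-1}\le B^t_k$ for $1\le k\le t$. If $s\ge1$, interpolation gives $B^{t-1}(s-1)\le B^t(s)=B^{t-1}(s')$, and hence $s'\ge s-1$. If $s<1$, then $s'\ge0>s-1$. $\square$
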